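\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\bb}{{\mathbf b}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Uniqueness for rigid or traction-free polygonal rough surfaces with one elastic plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

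\begin{abstract}
We study the recovery of an unbounded polygonal surface, periodic or not, from the elastic field generated by one pressure or shear plane wave in two dimensions. Each side of the surface is rigid or traction-free, the angles are arbitrary, and the Lam\'e constants are positive. We prove that every obliquely incident wave determines a non-flat surface together with its boundary conditions. At normal incidence uniqueness fails for exactly three explicit families of surfaces. The main tool is a continuation theorem for solutions of the Navier equation which are rigid or traction-free on three segments with a common end point.

\vspace{.2in}
{\bf Keywords}: Uniqueness, inverse elastic scattering, rough surface, diffraction grating, Navier equation, reflection principle.
\end{abstract}

\section{Introduction and main results}

Let $\Gamma\subset\R^2$ be an unbounded curve contained in a horizontal strip. The region $\Omega$ above $\Gamma$ is filled with an isotropic solid of unit density with Lam\'e constants $\lambda>0$ and $\mu>0$. At a frequency $\omega>0$ the displacement satisfies the Navier equation
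\begin{equation}\label{Na}
\mu\Delta u+(\lambda+\mu)\nabla\divv u+\omega^2u=0\quad\mbox{in }\Omega .
\end{equation}
The wave numbers are $k_p=\omega/\sqrt{\lambda+2\mu}$ and $k_s=\omega/\sqrt\mu$, and $\lambda>0$ means that $k_p<k_s/\sqrt2$. Write $\xi^\perp=(-\xi_2,\xi_1)$ and $\curl u=\partial_1u_2-\partial_2u_1$. Then
\begin{equation}\label{pot}
u=\nabla\varphi_p+\nabla^\perp\varphi_s,\qquad
\varphi_p:=-k_p^{-2}\divv u,\quad \varphi_s:=-k_s^{-2}\curl u,
\end{equation}
and the potentials solve $(\Delta+k_\alpha^2)\varphi_\alpha=0$ for $\alpha=p,s$.

We call $\xi\in\C^2$ a P-vector if $\xi\cdot\xi=k_p^2$ and an S-vector if $\xi\cdot\xi=k_s^2$. The corresponding plane wave is $d(\xi)e^{i\xi\cdot x}$, with $d(\xi)=\xi$ in the first case and $d(\xi)=\xi^\perp$ in the second. The incident field is a single pressure or shear wave,
\begin{equation}\label{inc}
u^{in}(x)=d(\xi_0)e^{i\xi_0\cdot x},\qquad \xi_0=k(\sin\theta_0,-\cos\theta_0),\quad k\in\{k_p,k_s\},\quad |\theta_0|<\pi/2 .
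\end{equation}
We say that $u$ is \emph{rigid} on a segment if $u=0$ there. We say that it is \emph{free} there if the traction $\lambda(\divv u)n+\mu(\nabla u+\nabla u^T)n$ vanishes, where $n$ is the normal.

\begin{definition}
A polygonal surface $\Gamma$ is a simple polygonal curve which lies in a horizontal strip, runs from $x_1=-\infty$ to $x_1=+\infty$, and has locally finitely many sides. Each side is labelled rigid or free. Adjacent sides may be collinear, and a point where the direction changes is called a corner. Two surfaces are equal if the curves agree and the labels agree almost everywhere. The surface is flat if it is a horizontal line.
\end{definition}

The curve need not be periodic or a graph, and no uniform bounds on its angles or side lengths are imposed. Put $\Gamma^+=\sup\{x_2:x\in\Gamma\}$ and $\beta_\alpha(\eta)=\sqrt{k_\alpha^2-\eta^2}$ for $\eta\in\R$, the root having non-negative real and imaginary parts. As in \cite{EH15}, we express the radiation condition by the angular spectrum representation in a weighted space.

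\begin{definition}\label{Def}
A total field for $\Gamma$ is a weak solution $u$ of \eqref{Na} which is $H^1$ on bounded parts of $\Omega$, satisfies on each side the condition given by its label, and has the following properties for some $\sigma\in(1/2,1)$.
\begin{itemize}
\item[(a)] $(1+|x_1|)^{-\sigma}u$ is square integrable on $\Omega\cap\{x_2<H\}$ for every $H$.
\item[(b)] The Fourier transforms in $x_1$ of the potentials $\varphi^{sc}_\alpha$ of $u-u^{in}$ satisfy
\begin{equation}\label{rad}
\hat\varphi^{sc}_\alpha(\eta,x_2)=e^{i\beta_\alpha(\eta)(x_2-H)}\hat\varphi^{sc}_\alpha(\eta,H),\qquad x_2>H>\Gamma^+ .
\end{equation}
\end{itemize}
\end{definition}

By (a) and interior estimates, $\hat\varphi_\alpha^{sc}(\cdot,H)\in H^{-\sigma}(\R)$. The space $H^\sigma_{loc}(\R)$ is an algebra which contains $\beta_\alpha$ and is stable under composition with holomorphic functions. Hence the products in \eqref{rad} and below are well defined. An element of $H^{-\sigma}(\R)$ with finite support is a linear combination of Dirac masses.

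Quasi-periodic solutions with a Rayleigh expansion above a periodic surface are total fields in this sense. For the solvability of the direct problem above rigid graphs see \cite{Arens,EH15}. Our results hold for arbitrary total fields, so uniqueness in the direct problem is not needed.

The inverse problem is to determine $\Gamma$ from the values of $u$ on a horizontal segment above it. Three fields play an exceptional role. We list them with all the lines on which they are rigid or free; the list is verified in Subsection \ref{sub:class}.
\begin{equation}\label{table}
{\small\begin{array}{l|l|l}
\mbox{field}&\mbox{rigid lines}&\mbox{free lines}\\ \hline
U_p=(0,\ \cos k_px_2-\cos k_sx_1)&k_px_2\pm k_sx_1\in2\pi\Z&k_px_2\pm k_sx_1\in\pi+2\pi\Z\\
&&\mbox{if $\lambda=\mu$, otherwise none}\\ \hline
U_s=(\cos k_sx_2-\cos k_px_1,\ 0)&k_sx_2\pm k_px_1\in2\pi\Z&k_sx_2\pm k_px_1\in\pi+2\pi\Z\\
&&\mbox{if $\lambda=\mu$, otherwise none}\\ \hline
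U_L=(\sin k_sx_2,\ -\sin k_sx_1)&\mbox{none}&k_s(x_2\pm x_1)\in2\pi\Z
\end{array}}
\end{equation}

\begin{theorem}\label{TH0}
Let $\Gamma_1\ne\Gamma_2$ be polygonal surfaces, not both flat, and let $u_1,u_2$ be total fields for the same incident wave \eqref{inc}. Suppose that $u_1=u_2$ on a segment of a line $x_2=H>\max(\Gamma_1^+,\Gamma_2^+)$. Then $\theta_0=0$, and there are $c\neq0$ and $y\in\R^2$ such that
\[
u_j=c\,U(\cdot-y)\quad\mbox{in }\Omega_j,\quad j=1,2 .
\]
Here $U=U_p$ for an incident pressure wave, and $U\in\{U_s,U_L\}$ for an incident shear wave. Every rigid (free) side of $\Gamma_j-y$ lies on a rigid (free) line of $U$.

Conversely, all surfaces with this last property have the common total field $c\,U(\cdot-y)$, for a suitable $c$.
\end{theorem}

\begin{corollary}\label{Coro}
A non-flat polygonal surface, including its boundary conditions, is uniquely determined among all polygonal surfaces by one incident wave \eqref{inc} with $\theta_0\neq0$. It is also determined by the two waves with $\theta_0=0$ together.
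\end{corollary}

For periodic surfaces and boundary conditions that admit a pointwise reflection principle, the unidentifiable profiles have been classified. We refer to \cite{EY07,EH10} for the Helmholtz equation, to \cite{BZZ} for Maxwell's equations, and to \cite{EH11} for the Navier equation with boundary conditions of the third or fourth kind. These proofs use the invariance of the total field under a dihedral group. Rigid and free boundaries convert pressure and shear waves into each other, and no such invariance is available.

For these two conditions the closest results known to us are the following. Elschner, Hu and Yamamoto \cite{EHY} treated rigid rough surfaces whose adjacent sides are perpendicular. They need at most two incident waves, and one under a condition on the Lam\'e constants. Diao, Liu and Wang \cite{DLW} determined a class of admissible periodic polygonal profiles, under several boundary conditions, from eight incident waves. Theorem \ref{TH0} uses one wave, allows arbitrary angles and non-periodic surfaces, and identifies all exceptions.

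Elschner and Hu \cite{EH19} introduced non-pointwise reflection across a rigid side, based on Duffin's formula \cite{Duffin}, into the inverse problem for bounded polygons. The traction-free case is considered in \cite{HRV}. We also reflect in a non-pointwise way, but derive the formulas independently, by Vekua's representation \cite{Vekua} and Volterra equations in the manner of Lewy \cite{Lewy}. The fields in \eqref{table} are classical. The field $U_L$ is a Lam\'e mode, one-component solutions such as $U_p$ and $U_s$ are studied in \cite{SZ}, and the case $\lambda=\mu$ corresponds to total mode conversion at a free boundary \cite{Achenbach}.

In Section \ref{sec:2} we show that boundary conditions on three concurrent segments force a solution to extend arbitrarily far. In Section \ref{sec:3} we classify the total fields which extend to the whole plane. Theorem \ref{TH0} is proved in Section \ref{sec:4}.

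\section{Reflection and continuation at a vertex}\label{sec:2}

In this section $z=x_1+ix_2=re^{i\theta}$, the angles $\theta_1<\theta_2<\theta_3<\theta_1+2\pi$ are fixed, and
\[
S=\{0<r<r_0,\ \theta_1<\theta<\theta_3\},\qquad \gamma_j=\{0<r<r_0,\ \theta=\theta_j\}.
\]

\begin{theorem}\label{TH1}
Let $u\in H^1(S)^2$ be a weak solution of the Navier equation which is rigid or free on each of $\gamma_1,\gamma_2,\gamma_3$. Then $u$ can be continued analytically along every path in $\R^2\setminus\{0\}$.
\end{theorem}

The equation and the boundary conditions are real, so we may assume that $u$ is real. We use the standard regularity at a vertex; see e.g.\ \cite{KMR}. After decreasing $r_0$, the function $u$ is continuous on $\overline S$ and smooth on $\overline S\setminus\{0\}$, and for some $\delta\in(0,1)$
\begin{equation}\label{reg}
|\nabla^ju|\le C_jr^{\delta-j},\qquad j\ge1 .
\end{equation}
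(Korn's inequality and hole filling give $\int_{|x|<r}|\nabla u|^2=O(r^{2\delta})$. Elliptic estimates on dyadic annular sectors then give \eqref{reg}.)

\subsection{Complex representation}

Put $\kappa_\alpha=k_\alpha^2/4$, and let $Ih(z)=\int_0^zh(t)\,dt$ be integration along the radius.

\begin{lemma}\label{Vek}
There are holomorphic functions $h_p,h_s$ in $S$, smooth up to $\gamma_1$ and $\gamma_3$, such that $h_\alpha=O(r^{\delta-1})$ and
\begin{equation}\label{vekua}
\varphi_\alpha=2\re\sum_{n\ge0}\frac{(-\kappa_\alpha\bar z)^n}{n!}\,I^nh_\alpha(z).
\end{equation}
\end{lemma}

\begin{proof}
This is Vekua's representation, and we check that the singular vertex does no harm. Drop the index $\alpha$ and let $M=r\partial_r$. Consider the class of smooth functions $v$ on $\overline S\setminus\{0\}$ with $M^i\partial_\theta^jv=O(r^{\delta-1})$ for all $i,j$. It contains $\varphi$ by \eqref{reg}.

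Let $N_nv$ be $r^n$ times the $n$-fold integral of $v$ in $r$ from $0$, and let $\mathcal W=\sum_n(-\kappa)^nN_n/n!$. This is the identity plus a Volterra operator in $r$ with an entire kernel. Its inverse has the same form, so $\mathcal W$ is a bijection of our class. Integration by parts gives $MN_n=N_n(M+2n)$ and $N_n(M+n)=r^2N_{n-1}$. Hence $M^2N_n=N_nM^2+4nr^2N_{n-1}$, and
\[
r^2(\Delta+k^2)\mathcal W=\mathcal W\,r^2\Delta .
\]
Thus $\mathcal W^{-1}\varphi$ is harmonic. Write it as $2\re h$. Then $h'=O(r^{\delta-2})$, so $h=O(r^{\delta-1})$. Finally $N_nh=\bar z^nI^nh$.
\end{proof}

Define
\[
F=I(h_p+ih_s),\qquad g=h_p-ih_s,\qquad a_n=\tfrac12(\kappa_p^n+\kappa_s^n),\qquad b_n=\tfrac12(\kappa_p^n-\kappa_s^n),
\]
and, for $n\geq1$,
\[
P_n=I^{n-1}(b_nF+a_nIg),\qquad Q_n=I^{n-1}(a_nF+b_nIg).
\]
For $\Psi=\varphi_p-i\varphi_s$, formulas \eqref{vekua} and \eqref{pot} become
\begin{align}
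\Psi&=g+\overline{F'}+\sum_{n\ge1}\frac{(-\bar z)^nP_n+(-z)^n\overline{Q_n}}{n!},\label{Psi}\\
\frac{u_1-iu_2}{2}=\partial_z\Psi&=g'+\sum_{n\ge1}\Big[\frac{(-\bar z)^n}{n!}P_n'-\frac{(-z)^{n-1}}{(n-1)!}\overline{Q_n}\Big].\label{dPsi}
\end{align}
The sum in \eqref{dPsi} is $O(r^\delta)$. So $g'$ is bounded and $g$ has a limit at $0$. Adding imaginary constants to $h_p$ and $h_s$ does not affect \eqref{vekua}, and changes $g$ by an arbitrary complex constant. We may therefore assume that
\begin{equation}\label{bd}
F=O(1),\quad zF'=O(1),\quad g=O(r),\quad g'=O(1)\qquad\mbox{as }r\to0 .
\end{equation}

Let $W=u_1+iu_2$. On a line with unit tangent $\tau\in\C$ and normal $i\tau$, the traction, written as a complex number, is
\[
i\big[((\lambda+2\mu)\divv u+i\mu\curl u)\,\tau-2\mu\,\partial_\tau W\big]
=-i\big[\omega^2\overline\Psi\,\tau+2\mu\,\partial_\tau W\big].
\]
So $d\overline W=-2\kappa_s\Psi\,d\bar z$ along a free segment. Both boundary conditions therefore imply
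\begin{equation}\label{bc}
\partial_z\Psi+\varepsilon_j\int_0^z\Psi\,d\bar z=c_0:=\overline{W(0)}/2\qquad\mbox{on }\gamma_j ,
\end{equation}
where $\varepsilon_j=0$ in the rigid case and $\varepsilon_j=\kappa_s$ in the free case.

\subsection{Reflection across a rigid or free segment}

Let $\A$ be the algebra of operators
\[
h\mapsto m(z)h(z)+\int_0^zK(z,t)h(t)\,dt,\qquad m,\ K\mbox{ entire},
\]
and let $\V$ be the ideal of those with $m=0$. We use the same letters for matrices of such operators. A polynomial matrix with constant non-zero determinant, plus an element of $\V$, is invertible in $\A$ by the Neumann series.

On the Riemann surface of the logarithm put
\[
(R_jh)(re^{i\theta})=\overline{h(re^{i(2\theta_j-\theta)})},\qquad \rho_j=e^{-2i\theta_j}.
\]
Conjugation by $R_j$ preserves $\A$ and $\V$. On $\gamma_j$ we have $\bar z=\rho_jz$ and $\overline h=R_jh$. Let $X=(F,g)^T$. Inserting \eqref{Psi} and \eqref{dPsi} into \eqref{bc} gives
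\begin{equation}\label{E}
g'-b_1\rho_j\,zF'+A_jX+(\varepsilon_j-a_1)R_jF+V_jR_jX=c_0\qquad\mbox{on }\gamma_j,
\end{equation}
with $A_j\in\A$ and $V_j\in\V$. Since $k_p\ne k_s$,
\[
b_1\ne0,\qquad \varepsilon_j-a_1\in\{-a_1,-b_1\},\quad\mbox{so that }\varepsilon_j-a_1\neq0 .
\]
Integrating \eqref{E} from $0$ and taking complex conjugates, we also obtain
\begin{equation}\label{G}
R_jg-b_1z\,R_jF+V_j'R_jX+V_j''X=\overline{c_0}\,\rho_jz\qquad\mbox{on }\gamma_j,
\end{equation}
with $V_j',V_j''\in\V$.

\begin{lemma}\label{refl}
The function $X$ extends holomorphically to $\{0<r<r_0,\ \theta\in\R\}$. The bounds \eqref{bd} hold there locally uniformly in $\theta$, and \eqref{E} and \eqref{G} hold there for $j=1,2,3$.
\end{lemma}

\begin{proof}
Regard \eqref{E} and \eqref{G} as a system for $R_jX$. Its operator is
\begin{equation}\label{tri}
\begin{pmatrix}\varepsilon_j-a_1&0\\-b_1z&1\end{pmatrix}+\begin{pmatrix}V_j\\V_j'\end{pmatrix},
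\end{equation}
which is invertible in $\A$. This gives the reflection formula
\begin{equation}\label{RF}
R_jX=B_j\,(F,g,zF',g')^T+E_j\qquad\mbox{on }\gamma_j,
\end{equation}
with $B_j\in\A$ and $E_j$ entire. The right-hand side is holomorphic in $S$ and continuous up to $\gamma_j$. Take $j=1$ or $3$ and apply $R_j$ to it. The result is holomorphic in the mirror image of $S$ and equals $X$ on $\gamma_j$. By Morera's theorem it extends $X$.

The extension is bounded near $0$, and \eqref{G} gives $g=O(r)$ for it. Cauchy's estimates give the other two bounds in \eqref{bd} on smaller sectors. We now apply \eqref{RF} alternately with $j=1$ and $j=3$. The extensions agree on overlaps by the identity theorem, and their sectors exhaust all angles. The identities \eqref{E} and \eqref{G} persist for the same reason.
\end{proof}

\subsection{Continuation in the radial direction}

Reflection does not increase the radius $r_0$. To do so we use two consequences of \eqref{E}. Two segments give a differential equation in $r$ with shifts in the angle. The third segment brings all these shifts back into a fixed interval.

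\begin{proof}[Proof of Theorem \ref{TH1}]
For $\theta\in\R$ and $0<r<r_0$ put
\[
Z_\theta(r)=\big(X(re^{i\theta}),\ \overline{X(re^{i\theta})}\big)\in\C^4 .
\]
An operator in $\A$, restricted to the ray of angle $\theta$, is again an operator in $\A$ in the variable $r$, and so is its complex conjugate. Their coefficients are bounded on compact sets uniformly in $\theta$. We say that a function of $r$ is \emph{generated} by certain $Z_{\theta'}$ if it is an entire function plus a finite sum of operators in $\A$ applied to these $Z_{\theta'}$.

\emph{Step 1: reduction of the angle.}
Put $c_1=\rho_2-\rho_3$, $c_2=\rho_3-\rho_1$ and $c_3=\rho_1-\rho_2$. Then $\sum c_j=\sum c_j\rho_j=0$. Since $\theta_3-\theta_1<2\pi$, the $\rho_j$ are not all equal, so at least two of the $c_j$ are non-zero. Multiply \eqref{E} by $c_j$ and sum over $j$. The derivatives cancel:
\[
\sum_jc_j\big[(\varepsilon_j-a_1)R_jF+V_jR_jX\big]=-\sum_jc_jA_jX .
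\]
If $c_l\neq0$, this equation and \eqref{G} with $j=l$ form a system for $R_lX$ whose operator is again \eqref{tri}. We solve it and evaluate on the ray of angle $2\theta_l-\theta$. This shows that
\begin{equation}\label{red}
Z_\theta\mbox{ is generated by }Z_{2\theta_l-\theta}\mbox{ and the }Z_{\theta-2(\theta_l-\theta_j)}\mbox{ with }j\ne l,\ c_j\ne0 .
\end{equation}
Let $l_-<l_+$ be the smallest and largest indices with $c_l\neq0$, and set
\[
\theta_*=\tfrac12(\theta_{l_-}+\theta_{l_+}),\qquad J=[\theta_*-4\pi,\theta_*+4\pi].
\]
For $\theta$ to the right of $J$ use \eqref{red} with $l=l_+$, and for $\theta$ to the left of $J$ use $l=l_-$. Each new angle is closer to $\theta_*$ than $\theta$ by at least $\min(\theta_2-\theta_1,\theta_3-\theta_2)$. Hence every $Z_\theta$ is generated by functions $Z_{\theta'}$ with $\theta'\in J$. For $\theta$ in a bounded set the number of substitutions is bounded. So the number of terms, and the coefficients on compact sets, are uniformly bounded.

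\emph{Step 2: a differential equation.}
Choose $i,j$ with $\rho_i\neq\rho_j$. Since $b_1\ne0$, the two equations \eqref{E} can be solved for $zF'$ and $g'$. Thus $rZ_\theta'$ is generated by $Z_\theta$, $Z_{2\theta_i-\theta}$ and $Z_{2\theta_j-\theta}$.

Let $\mathbf Z(r)=(Z_\theta(r))_{\theta\in J}$. This is a $C^1$ function with values in the Banach space $\mathcal B=\ell^\infty(J;\C^4)$, and it is bounded near $r=0$. By Step 1,
\[
r\mathbf Z'(r)=\mathbf M(r)\mathbf Z(r)+\int_0^r\mathbf K(r,t)\mathbf Z(t)\,dt+\mathbf E(r),\qquad 0<r<r_0 .
\]
Because of the uniform bounds, $\mathbf M$ and $\mathbf K$ are entire with values in the bounded operators on $\mathcal B$, and $\mathbf E$ is entire with values in $\mathcal B$.

Fix $r_1=e^{w_1}\in(0,r_0)$. The integral over $(0,r_1)$ is entire in $r$, and we absorb it into $\mathbf E$. Then $\mathbf Y(w)=\mathbf Z(e^w)$ satisfies
\[
\mathbf Y'(w)=\mathbf M(e^w)\mathbf Y(w)+\int_{w_1}^w\mathbf K(e^w,e^v)e^v\,\mathbf Y(v)\,dv+\mathbf E(e^w).
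\]
This is a linear Volterra equation with entire coefficients. Successive approximations starting from $\mathbf Y(w_1)$ converge locally uniformly on $\C$. By uniqueness their limit equals $\mathbf Y$ on the real interval where $\mathbf Y$ is defined.

The component $\theta=\theta_*$ shows that $X$ extends to the whole Riemann surface of the logarithm. The series \eqref{dPsi} converges there and gives the continuation of $u$.
\end{proof}

\section{Entire total fields}\label{sec:3}

A solution of the Navier equation in all of $\R^2$ is called \emph{entire}. If an entire solution is rigid or free on a segment, then it is so on the whole line. The aim of this section is the following result.

\begin{theorem}\label{TH2}
Suppose that a total field for a non-flat polygonal surface extends to an entire solution. Then $\theta_0=0$, and the field is a multiple of a translate of $U_p$ (if $k=k_p$), or of $U_s$ or $U_L$ (if $k=k_s$). The rigid and free lines of these fields are those in \eqref{table}.
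\end{theorem}

Given a line with unit tangent $\tau$ and normal $n=\tau^\perp$, write $\xi=t\tau+qn$. The stress of the plane wave $d(\xi)e^{i\xi\cdot x}$ is $i\Sigma(\xi)e^{i\xi\cdot x}$, where
\[
\Sigma(\xi)=\lambda(\xi\cdot d)\,\mathrm{Id}+\mu(\xi\otimes d+d\otimes\xi).
\]
Let $\bb(\xi)=d(\xi)$ if the line is rigid, and $\bb(\xi)=\mu^{-1}\Sigma(\xi)n$ if it is free. In the frame $(\tau,n)$ this vector is
\begin{equation}\label{b}
\begin{array}{c|cc}
&\mbox{P-vector}&\mbox{S-vector}\\ \hline
\mbox{rigid}&(t,\ q)&(-q,\ t)\\
\mbox{free}&(2tq,\ k_s^2-2t^2)&(2t^2-k_s^2,\ 2tq).
\end{array}
\end{equation}
The determinant of $\Sigma(\xi)$ is $\lambda(\lambda+2\mu)k_p^4$ or $-\mu^2k_s^4$. Hence $\bb(\xi)\ne0$, also for complex $\xi$. For a P-vector $(t,q)$ and an S-vector $(t,q')$, the determinant of the two vectors $\bb$ is
\begin{equation}\label{det}
t^2+qq'\quad\mbox{(rigid)},\qquad (k_s^2-2t^2)^2+4t^2qq'\quad\mbox{(free)}.
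\end{equation}
It is positive if both vectors are real and $qq'\geq0$, because then $2t^2\le 2k_p^2<k_s^2$. If $t\to\infty$ in $\C$ with $q/q'\to1$, the two determinants behave like
\begin{equation}\label{asy}
\tfrac12(k_p^2+k_s^2)\qquad\mbox{and}\qquad-2(k_s^2-k_p^2)\,t^2 .
\end{equation}

\subsection{Horizontal lines}

\begin{lemma}\label{hor}
\begin{itemize}
\item[(i)] Two total fields for the same incident wave which agree on a line $x_2=H>\max(\Gamma_1^+,\Gamma_2^+)$ agree above it.
\item[(ii)] Let $h\ge\Gamma^+$. Suppose that a total field $u$ is smooth in $\{x_2\ge h\}$ and is rigid or free on $x_2=h$. Then $u$ is a finite sum of plane waves. Those with real wave vectors have the same first component as $\xi_0$, and the others decay exponentially as $x_2\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (ii). By Definition \ref{Def}(a) and local elliptic estimates up to the line, all derivatives of $u$ lie in the weighted $L^2$ space on strips $h<x_2<H$. So \eqref{rad} also holds with $H=h$. The boundary condition gives
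\[
\bb(\eta,\beta_p)\,\hat\varphi_p^{sc}(\eta,h)+\bb(\eta,\beta_s)\,\hat\varphi_s^{sc}(\eta,h)=0\qquad\mbox{for }\eta\neq k\sin\theta_0 .
\]
Consider \eqref{det} with $t=\eta$ and $qq'=\beta_p\beta_s$. It is positive for $|\eta|\le k_p$ and for $|\eta|=k_s$, and it is not real for $k_p<|\eta|<k_s$. For $|\eta|>k_s$ it is positive in the rigid case. In the free case it has finitely many zeros there, by analyticity and \eqref{asy}. Hence both $\hat\varphi_\alpha^{sc}(\cdot,h)$ are combinations of Dirac masses at $k\sin\theta_0$ and at these zeros. This proves (ii).

The same computation with the rigid determinant, applied to the difference of the two fields, proves (i).
\end{proof}

\begin{lemma}\label{two}
Under the assumption of Theorem \ref{TH2}, the surface has two sides which are neither horizontal nor parallel to each other.
\end{lemma}

\begin{proof}
Suppose not. Then every corner lies on a horizontal side. If the horizontal sides have only finitely many heights, one of them is $\Gamma^+$. If they have infinitely many heights, these accumulate, and by analyticity $u$ is rigid or free on every horizontal line. In both cases Lemma \ref{hor}(ii) applies.

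Now take the line through a non-horizontal side. The waves with real wave vectors contribute a trigonometric polynomial to the boundary condition on this line. It tends to zero in the upward direction, so it vanishes identically. These wave vectors have equal first components, so their tangential components are distinct. Hence $\bb(\xi_0)=0$, which is false.
\end{proof}

In the rest of this section $u$ is an entire total field, and $\ell_1,\ell_2$ are the lines through two sides as in Lemma \ref{two}. We place the origin at their intersection. This only multiplies $u^{in}$ by a non-zero constant.

Let $\tau_j$ be the upward unit tangent of $\ell_j$, and let $\vartheta\in(0,\pi)$ be the angle between $\tau_1$ and $\tau_2$. Choose unit normals with $n_1\cdot\tau_2=n_2\cdot\tau_1=\sin\vartheta$. Then $n_1\cdot n_2=-\cos\vartheta$. For $\xi\in\R^2$ put $t_j=\xi\cdot\tau_j$ and $q_j=\xi\cdot n_j$. Since $\xi\sin\vartheta=q_2\tau_1+q_1\tau_2$,
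\begin{equation}\label{down}
\xi\ne0,\quad q_1\le0,\quad q_2\le0\qquad\Longrightarrow\qquad \xi_2<0 .
\end{equation}

\subsection{Growth at infinity}

\begin{lemma}\label{type}
The potentials of $u$ extend to entire functions of exponential type on $\C^2$.
\end{lemma}

\begin{proof}
By \eqref{rad}, the potentials are $O(e^{C|x|})$ in an upper half-plane. Apart from the conditions on $\ell_1$ and $\ell_2$ we use only this fact, so we may assume that $u$ is real.

Vekua's inversion formula \cite{Vekua,MHP} reads
\[
\mathcal W^{-1}\varphi(x)=\varphi(x)+\int_0^1\frac{k|x|}{2\sqrt{t(1-t)}}\,\mathrm I_1\big(k|x|\sqrt{t(1-t)}\big)\,\varphi(tx)\,dt ,
\]
where $\mathrm I_1$ is the modified Bessel function and $k$ is the wave number of $\varphi$. So \eqref{vekua} holds with entire functions $h_\alpha$. Let $\mathcal D$ be the set of directions which have a sectorial neighbourhood where both $h_\alpha$ are $O(e^{C|z|})$ for some $C$. By the inversion formula and gradient estimates for harmonic functions, $\mathcal D$ contains the open upper half circle.

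We claim that $\mathcal D$ is invariant under reflection in $\ell_j$. Rotate so that $\ell_j$ is the real axis, and put $h^*(z)=\overline{h(\bar z)}$. To an entire function $h$ we attach the formal series $\tilde h=\sum_{n\ge0}h^{(n)}(0)\zeta^{-n-1}$. Let $\Res$ denote the coefficient of $\zeta^{-1}$, taken termwise in the power series in $z$ and $\bar z$. It obeys the usual rule for changes of variable. For $n\in\Z$ we have $\Res(\tilde h\,\zeta^{-n}e^{\zeta z})=I^nh$, where negative powers of $I$ are derivatives. Thus \eqref{vekua} reads
\[
\varphi_\alpha=\Res\big(\tilde h_\alpha\,e^{\zeta z-\kappa_\alpha\bar z/\zeta}+\widetilde{h^*_\alpha}\,e^{\zeta\bar z-\kappa_\alpha z/\zeta}\big).
\]
The two exponentials have the wave vectors $\xi_\alpha^\pm=(-iw,\pm(\zeta+\kappa_\alpha/\zeta))$, where $w=\zeta-\kappa_\alpha/\zeta$. Let $\zeta_\alpha(w)=w+O(1/w)$ be the inverse function near infinity.

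The boundary condition says that $\Res_w(G(w)e^{wx_1})=0$, where
\[
G=\sum_{\alpha=p,s}\zeta_\alpha'\,\big[\bb(\xi_\alpha^+)\,\tilde h_\alpha(\zeta_\alpha)+\bb(\xi^-_\alpha)\,\widetilde{h_\alpha^*}(\zeta_\alpha)\big].
\]
Hence the formal series $G$ is a polynomial in $w$. The matrix with columns $\bb(\xi_p^-)$ and $\bb(\xi_s^-)$ is meromorphic at $w=\infty$. By \eqref{asy} it has a meromorphic inverse there. We solve for $\zeta_\alpha'\widetilde{h_\alpha^*}(\zeta_\alpha)$, multiply by $e^{z\zeta_\alpha(w)}$ and take residues. It follows that $h_\alpha^*$ is the sum of a function of exponential type, which comes from $G$, and two terms of the form
\[
\Res\big(\tilde h(\zeta)\,m(\zeta)\,e^{z\chi(\zeta)}e^{\zeta z}\big),\qquad h\in\{h_p,h_s\}.
\]
Here $m$ is meromorphic and $\chi$ is holomorphic at infinity.

Expand $m\,e^{z\chi}=\sum_{n\ge-N}m_n(z)\zeta^{-n}$. Cauchy's estimates on a large circle $|\zeta|=\varrho$ give $|m_n(z)|\le C\varrho^ne^{C|z|}$. The term in question equals $\sum_n m_n(z)I^nh(z)$, and
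\[
|I^nh(z)|\le\frac{|z|^n}{n!}\max_{[0,z]}|h|\qquad(n\ge0).
\]
The finitely many terms with $n<0$ are handled by Cauchy's estimates in a smaller sector. So $h_p^*$ and $h_s^*$ grow at most exponentially near every direction in $\mathcal D$. This proves the claim.

In the original coordinates, the complement of $\mathcal D$ lies in the closed lower half circle and is invariant under rotation by $2\vartheta$. If it is not empty, then $\vartheta=\pi/2$ and it consists of the two horizontal directions. Invariance under the reflections then forces one of the lines $\ell_j$ to be horizontal, which is excluded. Hence $\mathcal D$ is the whole circle. By compactness both $h_\alpha$ have exponential type. Now use \eqref{vekua} with $z$ and $\bar z$ as independent variables.
\end{proof}

\subsection{Reduction to finitely many plane waves}

Let $\K$ be a set of real P- and S-vectors. A \emph{$j$-fibre} is a non-empty set of the form $\K\cap\{t_j=\mathrm{const}\}$. A fibre has at most four points. A $1$-fibre and a $2$-fibre have at most one common point.

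\begin{proposition}\label{finite}
We have
\begin{equation}\label{sum}
u=\sum_{\xi\in\K}c_\xi\,d(\xi)e^{i\xi\cdot x},\qquad c_\xi\ne0,
\end{equation}
where $\K\subset\R^2$ is finite and $\xi_0$ is its only point with $\xi_2<0$.
\end{proposition}

\begin{proof}
Fix $H>\Gamma^+$. By Lemma \ref{type} and the Paley--Wiener theorem, the distributions $f_\alpha=(2\pi)^{-1}e^{-i\beta_\alpha H}\hat\varphi^{sc}_\alpha(\cdot,H)$ are supported in an interval $(-R,R)$ with $R>k_s$. By \eqref{rad} and analyticity,
\begin{equation}\label{glob}
\varphi_\alpha^{sc}(x)=\langle f_\alpha,\ e^{i\xi_\alpha\cdot x}\rangle\quad\mbox{for all }x\in\R^2,\qquad \xi_\alpha(\eta)=(\eta,\beta_\alpha(\eta)).
\end{equation}

\emph{Step 1: there are no evanescent waves.}
One of the two lines is not vertical. Let $\tau=(a,b)$ be its tangent, so that $a\neq0$ and $b>0$. Put $T_\alpha(\eta)=\xi_\alpha(\eta)\cdot\tau$. For $k_\alpha<|\eta|\le R$ the point $T_\alpha(\eta)$ runs injectively along two arcs of the hyperbola
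\[
(\re T/a)^2-(\mathrm{Im}\,T/b)^2=k_\alpha^2,\qquad \mathrm{Im}\,T>0 .
\]
These four arcs are disjoint. Their union $\mathcal T$ with $[-k_s,k_s]$ is compact and has connected complement.

On this complement consider the holomorphic function
\[
\mathcal C(\zeta)=\frac{c_{\xi_0}\bb(\xi_0)}{\xi_0\cdot\tau-\zeta}+i\sum_\alpha\Big\langle f_\alpha,\ \frac{\bb(\xi_\alpha)}{T_\alpha-\zeta}\Big\rangle ,
\]
where $c_{\xi_0}$ is the amplitude of the incident wave. Up to constant factors, its Laurent coefficients at infinity are the tangential derivatives at the origin of the boundary data of $u$. These vanish, so $\mathcal C\equiv0$.

By the Plemelj formula for distributions, the jump of $\mathcal C$ across an open arc is a non-zero multiple of $f_\alpha\bb(\xi_\alpha)/T_\alpha'$. Since $\bb\neq0$, the distribution $f_\alpha$ is supported in $[-k_\alpha,k_\alpha]$.

\emph{Step 2: the spectrum.}
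In \eqref{glob} write $e^{i\beta x_2}=\cos\beta x_2+i\beta\,(\sin\beta x_2)/\beta$. Both $f_\alpha$ and $\beta_\alpha f_\alpha$ are distributions supported in $[-k_\alpha,k_\alpha]$. They act on entire functions of $\eta$ whose derivatives on this interval grow polynomially in $x$. So $u$ has polynomial growth in $\R^2$.

Let $\K$ be the support of the Fourier transform of $u$. It is a compact set of real P- and S-vectors. Over $|\eta|<k_\alpha$, the transform of $\varphi^{sc}_\alpha$ is a multiple of $f_\alpha(\eta)\,\delta(\xi_2-\beta_\alpha(\eta))$. Hence $\xi_0$ is the only point of $\K$ with $\xi_2<0$.

Every $j$-fibre contains a point with $q_j\le0$. Suppose that the fibre over $t^0$ does not. It then has at most one point of each type. Let $\chi$ be a cut-off function which equals $1$ near $t^0$ and has small support. The field $\chi(-i\tau_j\cdot\nabla)u$ still satisfies the condition on $\ell_j$. It is a superposition of plane waves over at most one P-arc and one S-arc in $\{q_j>0\}$, with amplitudes that are distributions in $t_j$. The corresponding vectors $\bb$ are smooth in $t_j$ and linearly independent by \eqref{det}. So the amplitudes vanish, a contradiction.

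\emph{Step 3: finiteness.}
By \eqref{down} and compactness, there is $\epsilon>0$ such that $\max(q_1,q_2)\ge\epsilon$ on $\K\setminus\{\xi_0\}$. From a point with $q_j\geq\epsilon$ we can pass to a point of its $j$-fibre with $q_j\le0$. This lowers $t_1+t_2$ by at least $\epsilon\sin\vartheta$. So every point of $\K$ is joined to $\xi_0$ in a bounded number of such steps. Since fibres have at most four points, $\K$ is finite. Thus the $f_\alpha$ have finite supports and are combinations of Dirac masses.
\end{proof}

\subsection{Classification of the finite sums}\label{sub:class}

For the sum \eqref{sum}, the condition on $\ell_j$ says that $\sum c_\xi\bb(\xi)=0$ over each $j$-fibre. Call a fibre \emph{pure} if all its points have the same type. We record three consequences.
\begin{itemize}
\item[(F1)] Every $j$-fibre contains a point with $q_j>0$ and a point with $q_j<0$.
\item[(F2)] On a pure $j$-fibre either $t_j=0$, or else $\ell_j$ is free, the points are S-vectors and $|t_j|=k_s/\sqrt2$.
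\item[(F3)] Every S-vector in $\K$ makes an angle of at least $\pi/4$ with $\ell_j$.
\end{itemize}
Property (F1) follows from $\bb\ne0$ and the positivity of \eqref{det}. A pure fibre therefore has the form $\{(t,q),(t,-q)\}$ with $q\neq0$. By \eqref{b}, its two vectors $\bb$ are parallel only if $t=0$ in the rigid case, and only if $t(k_s^2-2t^2)=0$ in the free case. This gives (F2). Finally, on a fibre which is not pure we have $|t_j|\le k_p<k_s/\sqrt2$. Together with (F2) this gives (F3).

\begin{proposition}\label{four}
We have $\K=\{\pm\xi_0,\pm\xi'\}$ with $\xi'\perp\xi_0$. Either $\xi_0$ and $\xi'$ have different types, or both are S-vectors.
\end{proposition}

\begin{proof}
By (F1), a point of $\K$ which minimizes $t_1+t_2$ has $q_1<0$ and $q_2<0$. By \eqref{down} it is $\xi_0$. Thus $\xi_0$ lies strictly between $-\tau_1$ and $-\tau_2$. Let $\vartheta_j>0$ be its angle with $-\tau_j$, so that $\vartheta_1+\vartheta_2=\vartheta$. Let $\K_j$ be the $j$-fibre of $\xi_0$ with $\xi_0$ removed. It is not empty, by (F1).

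\emph{Case 1: $\vartheta\ge\pi/2$.}
Here $n_1\cdot n_2\ge0$. Let $\xi\in\K$ have $q_2\le0$. The point of its $1$-fibre with the least $q_1$ has $q_1<0$ and $q_2\le0$, so it is $\xi_0$. Hence all points with $q_2\le0$ lie in $\K_1\cup\{\xi_0\}$.

The $2$-fibre of a point $A\in\K_1$ contains a point with $q_2<0$, and it meets $\K_1\cup\{\xi_0\}$ only in $A$. So $q_2(A)<0$. The same statements hold with the indices exchanged.

Consequently every other point $C$ of $\K$ lies on the $2$-fibre of some $A\in\K_1$ and on the $1$-fibre of some $B\in\K_2$. Then $C=A+B-\xi_0$ and
\begin{equation}\label{par}
|C|^2+|\xi_0|^2=|A|^2+|B|^2+2(A-\xi_0)\cdot(B-\xi_0).
\end{equation}
The $2$-fibre of $A$ consists of $A$ and at least one such $C$, and likewise for $B$. By \eqref{down} we have $q_1(A)>0$ and $q_2(B)>0$. So $A-\xi_0$ and $B-\xi_0$ are positive multiples of $n_1$ and $n_2$.

Suppose that $\vartheta=\pi/2$. The last term in \eqref{par} then vanishes. If some $A$ has a type different from that of $\xi_0$, then every $C$ on its $2$-fibre has the type of $A$. This fibre is pure, with $t_2(A)=q_1(A)>0$. By (F2), $A$ is an S-vector with $|t_1(A)|=t_2(A)=k_s/\sqrt2>k_p$. This is impossible, since $\xi_0$ is then a P-vector with the same $t_1$.

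So all $A$, and likewise all $B$, have the type of $\xi_0$. The fibres of $\xi_0$ are pure with $t_j\neq0$. By (F2), $\xi_0$ is an S-vector at an angle $\pi/4$ to both lines. Hence $\K=\{\pm\xi_0,\pm\xi_0^\perp\}$, and we are done.

Suppose that $\vartheta>\pi/2$. The last term in \eqref{par} is then positive. If $\xi_0$ were a P-vector, all $A$ and $B$ would be P-vectors, and (F2) would give $t_1(\xi_0)=t_2(\xi_0)=0$. So $\xi_0$ is an S-vector, and $\vartheta_1\geq\pi/4$ by (F3).

An S-vector $A\in\K_1$ would be the mirror image of $\xi_0$ in $\ell_1$. Then $q_2(A)=-k_s\sin(\vartheta+\vartheta_1)<0$ gives $3\pi/4<\vartheta+\vartheta_1<\pi$, contrary to (F3) for $\ell_2$. Hence $\K_1=\{A\}$ with a P-vector $A$, and likewise $\K_2=\{B\}$ with a P-vector $B$. The remaining point $C$ is an S-vector, since otherwise (F2) would give $t_1(C)=t_2(C)=0$.

\emph{Case 2: $\vartheta<\pi/2$.}
By (F3), $\xi_0$ is a P-vector, and $t_j(\xi_0)=-k_p\cos\vartheta_j<0$. By (F1), the convex hull of a $j$-fibre contains $t_j\tau_j$. So every $j$-fibre with $t_j<0$ contains $\xi_0$.

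By (F2), $\K_1$ contains an S-vector $A$. It is not on the $2$-fibre of $\xi_0$, so $t_2(A)\ge0>t_2(\xi_0)$. Hence $q_1(A)>q_1(\xi_0)$. Since also $|q_1(A)|>|q_1(\xi_0)|$, we get $q_1(A)>0$. In particular $A$ is unique. Likewise $\K_2$ contains a unique S-vector $B$, and $q_2(B)>0$.

There are no pure fibres. Indeed, a fibre with $t_j=0$ contains two oppositely directed vectors, both with $\xi_2\geq0$. Then $\ell_j$ is vertical, and $A$ or $B$ has $\xi_2=t_j(\xi_0)<0$, which is false. A pure fibre with $t_j=k_s/\sqrt2$ contains an S-vector at the angle $|\pi/4-\vartheta|<\pi/4$ to the other line, contrary to (F3). It follows that $|t_j|\le k_p$ on $\K$.

Define $\delta_j\in(0,\pi/4)$ by $k_s\sin\delta_j=k_p\cos\vartheta_j$. Number the lines so that $0<\arg\tau_1<\arg\tau_2<\pi$. Since $A$ and $B$ lie in the closed upper half-plane,
\[
\arg A=\arg\tau_1+\tfrac\pi2+\delta_1\le\pi,\qquad \arg B=\arg\tau_2-\tfrac\pi2-\delta_2\ge0 .
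\]
Therefore $\delta_1+\delta_2\le\vartheta<\pi/2$, and
\[
k_s^2\sin^2\vartheta\ge k_s^2(\sin^2\delta_1+\sin^2\delta_2)=k_p^2(\cos^2\vartheta_1+\cos^2\vartheta_2)>k_p^2 .
\]

An S-vector in $\K$ other than $A$ and $B$ would have $t_1,t_2>0$. By (F3) it does not lie between $\tau_1$ and $\tau_2$. So its angle with one $\tau_j$ is less than $\pi/2-\vartheta$. Then $t_j>k_s\sin\vartheta>k_p$, which is impossible.

Thus every fibre contains $A$ or $B$, and the only possible further point is $C=A+B-\xi_0$. The $2$-fibre of $A$ must contain a P-vector. Hence $C\in\K$, and $C$ is a P-vector.

\emph{Conclusion for $\vartheta\neq\pi/2$.}
In both cases $\K$ is the vertex set of a parallelogram in which opposite vertices have equal lengths and adjacent vertices have different types. Its centre is orthogonal to both diagonals, so it is $0$. Thus $\K=\{\pm\xi_S,\pm\xi_P\}$ with an S-vector $\xi_S$ and a P-vector $\xi_P$ which are not parallel. We may take the $1$-fibres to be $\pm\{\xi_S,\xi_P\}$ and the $2$-fibres to be $\pm\{\xi_S,-\xi_P\}$.

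If one line is rigid, then $\xi_S^\perp$ is parallel to $\xi_P$, as claimed. Suppose that both lines are free. Put $\Sigma_S=\Sigma(\pm\xi_S)$ and $\Sigma_P=\Sigma(\pm\xi_P)$, and let $s_\pm$, $p_\pm$ be the amplitudes of $\pm\xi_S$, $\pm\xi_P$. The fibre relations give $(\Sigma_S+m_j\Sigma_P)n_j=0$, where
\[
m_1=p_+/s_+=p_-/s_-,\qquad m_2=p_-/s_+=p_+/s_- .
\]
So $m_1^2=m_2^2\neq0$. If $m_1=m_2$, then $\Sigma_S+m_1\Sigma_P=0$. This is impossible, because $\tr\Sigma_S=0\ne\tr\Sigma_P$. Hence $\det(\Sigma_S\pm m_1\Sigma_P)=0$ for both signs. Subtracting the two equations gives
\[
0=\tr(\Sigma_S\Sigma_P)=4\mu^2(\xi_S\cdot\xi_P)(\xi_S^\perp\cdot\xi_P).
\]
Since the two vectors are not parallel, they are orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
In Proposition \ref{four} neither $\xi'$ nor $-\xi'$ points downwards. So $\xi'$ is horizontal and $\theta_0=0$. Property (F1) holds for every rigid or free line of $u$. Hence the normal of such a line is parallel to a side of the rhombus with vertex set $\K$.

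Suppose that all four vectors are S-vectors. Then $u=(f(x_2),g(x_1))$, where $f$ and $g$ solve $v''+k_s^2v=0$. The lines have slopes $\pm1$ and are free by (F2). The only non-zero stress component is the shear stress $\mu(f'+g')$. It vanishes on both diagonals through the origin. Hence $f'=-g'$, this function is even, and $u$ is a multiple of $U_L$. Its free lines are those on which $\cos k_sx_2=\cos k_sx_1$.

Suppose that the types are different. Let $y_p$ and $y_s$ be the coordinates along the P-vectors and the S-vectors; they are $x_1$ and $x_2$ in some order. Then $u$ points along the $y_p$-axis, and its component is
\[
f(y_p)+g(y_s),\qquad f''=-k_p^2f,\quad g''=-k_s^2g .
\]
The possible lines are $k_py_p\pm k_sy_s=\mathrm{const}$. Such a line is rigid exactly when $f=-g$ on it.

The traction on such a line is proportional to
\[
\big(\omega^2(f'/k_p\pm g'/k_s),\ \ \mu k_pg'\pm\lambda k_sf'\big).
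\]
The first component is a multiple of the tangential derivative of $f-g$. Since $f-g$ has mean zero on the line, this component vanishes exactly when $f=g$ there. The second component then equals $(\mu-\lambda)k_pg'$. So the line is free exactly when $\lambda=\mu$ and $f=g$ on it.

A shift by $\pi/k_p$ in $y_p$ turns a free line into a rigid one. In all cases, therefore, $u$ has two crossing rigid lines. Move the origin to their intersection. Then $f(r/k_p)=-g(\pm r/k_s)$ for all $r$. So $f$ and $g$ are even, and $f+g=c\,(\cos k_py_p-\cos k_sy_s)$. This gives $U_p$ and $U_s$, with the lines listed in \eqref{table}.
\end{proof}

\section{Uniqueness for the inverse problem}\label{sec:4}

\begin{lemma}\label{corner}
A total field which extends analytically to a neighbourhood of a corner of its surface extends to an entire solution.
\end{lemma}

\begin{proof}
Near the corner the extension satisfies the boundary conditions on two crossing lines. Apply Theorem \ref{TH1} to three of the four resulting rays. The continuation is single-valued and regular near the corner, and hence in the whole plane.
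\end{proof}

\begin{proof}[Proof of Theorem \ref{TH0}]
By analyticity and Lemma \ref{hor}(i), $u_1=u_2$ for $x_2>H$. Hence $u_1=u_2$ in the component $E$ of $\Omega_1\cap\Omega_2$ which contains this half-plane.

Suppose that $\Omega_1=\Omega_2$. Then the labels differ on some segment, so $u_1$ has zero Cauchy data there. By Holmgren's theorem $u_1=0$. This is impossible, because $-u^{in}$ does not satisfy \eqref{rad}. So $\Omega_1\neq\Omega_2$, and we may assume that $E\neq\Omega_2$.

The set $\Lambda=\partial E\cap\Omega_2$ is non-empty and contained in $\Gamma_1$. A small disc in $\Omega_2$ about a point of $\Lambda$ meets $\Omega_1$ in a sector, and this sector lies in $E$. Thus $\Lambda$ is open and closed in $\Gamma_1\cap\Omega_2$. The field $u_2$ is analytic near $\Lambda$ and satisfies the boundary conditions of $\Gamma_1$ on it. There are three cases.

\begin{itemize}
\item[(a)] $\Lambda\ne\Gamma_1$. Then a component of $\Lambda$ has an end point $O\in\Gamma_2$. So $u_2$ is rigid or free on a segment in $\Omega_2$ which ends at $O$.
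\item[(b)] $\Lambda=\Gamma_1$, and $\Gamma_1$ is not flat. Prolong a non-horizontal side downwards until it first meets $\Gamma_2$, at a point $O$. By analyticity we reach the same conclusion as in (a).
\item[(c)] $\Lambda=\Gamma_1$, and $\Gamma_1$ is flat. By analyticity one boundary condition holds on the whole line. Lemma \ref{hor}(ii) shows that $u_1$ is entire.
\end{itemize}

In cases (a) and (b), the domain $\Omega_2$ coincides near $O$ with a sector of opening less than $2\pi$. Theorem \ref{TH1} applies to its two sides and the interior segment. So the common field in $\{x_2>H\}$ can be continued along every path which avoids $O$.

One of the two surfaces, say $\Gamma_j$, is not flat. Since it lies in a strip, it has at least two corners. Choose a corner $O'\neq O$. By the monodromy theorem, $u_j$ extends analytically to a small disc about $O'$. By Lemma \ref{corner} it is entire.

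In all cases $u_1$ and $u_2$ are restrictions of one entire solution, since $\Omega_1$ and $\Omega_2$ are connected. This solution satisfies the condition of each side of either surface on the whole line through that side. Theorem \ref{TH2} now gives the first assertion.

For the converse, note that $U(\cdot-y)$ is a sum of four plane waves. One travels vertically downwards, one vertically upwards, and two horizontally. The last three satisfy \eqref{rad}. It remains to choose $c$ so that the first equals $u^{in}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Coro}]
The first statement is contained in Theorem \ref{TH0}. For the second, a surface which is not determined by the normal pressure wave has only the slopes $\pm k_s/k_p$. One which is not determined by the normal shear wave has only the slopes $\pm k_p/k_s$ or $\pm1$. No surface has both properties.
\end{proof}

\begin{remark}
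\begin{itemize}
\item[(i)] Lemma \ref{corner} and Theorem \ref{TH2} show that, apart from the three exceptional fields, a total field cannot be continued analytically across any corner.
\item[(ii)] For gratings of period $L$ one requires the total field to be quasi-periodic. The exceptions then occur only at Rayleigh frequencies: $U_p$ and $U_L$ require $k_sL\in2\pi\Z$, and $U_s$ requires $k_pL\in2\pi\Z$.
\end{itemize}
\end{remark}

We end with two examples concerning the hypotheses of Theorem \ref{TH0}. First, at normal incidence two flat rigid surfaces at distance $\pi/k$ have the same total field. So pairs of flat surfaces must be excluded.

Second, the assumption $\lambda>0$ cannot be dropped. Let $\lambda=0$, and let $\xi_0$ be any P-vector as in \eqref{inc}. The field $u=2\xi_0\cos(\xi_0\cdot x)$ has the stress $-4\mu\sin(\xi_0\cdot x)\,\xi_0\otimes\xi_0$. It is free on every line parallel to $\xi_0$ and on the lines $\xi_0\cdot x\in\pi\Z$. All free surfaces built from these lines share this total field, also at oblique incidence.

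\end{document}
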